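\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{rem}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{Thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}

\title[Geodesic flows and orthogonality to the constants]{Geodesic flows and orthogonality to the constants:\\ \footnotesize\mdseries A proof by Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaoui proved that if the real points of a pseudo-Riemannian algebraic variety form a compact Riemannian manifold of negative curvature, then each non-zero energy level of its geodesic equation is absolutely irreducible and has generic type orthogonal to the constants. We give a short proof that uses neither hyperbolic dynamics nor mixing. Its only inputs from Riemannian geometry are the Jacobi equation and the invariance of the Liouville measure.
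\end{abstract}

\maketitle

1. Let $X$ be a smooth algebraic variety over $\R$ and $g$ a non-degenerate algebraic symmetric $2$-form on $X$. The geodesics of this \textit{pseudo-Riemannian variety} are described by a vector field $X_g$ on the tangent bundle, which preserves the energy $H_g(x,v)=\frac12 g_x(v,v)$. Each fibre of $H_g$ is thus a \textit{$D$-variety}, that is, a variety with a vector field. The purpose of this article is to give an elementary proof of the main theorem of \cite{J2} (Theorem 4.2.1 and Corollary 4.2.3 there).

\begin{thmx}[Jaoui]\label{main}
Let $(X,g)$ be a smooth, absolutely irreducible pseudo-Riemannian variety of dimension $d\geq 2$ over $\R$. Assume that $M=X(\R)$ is non-empty and compact, and that $g$ induces on $M$ a Riemannian metric of negative sectional curvature. Then for every $e\neq 0$, the $D$-variety $(H_g^{-1}(e),X_g)$ is absolutely irreducible and its generic type is orthogonal to the constants.
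\end{thmx}

The energy $e$ may be real, complex, or a constant in a larger field, and $M$ need not be connected. The Zariski-density of $M$, assumed in \cite{J2}, is automatic. The condition $d\geq 2$ is implicit there in the hypothesis on the curvature: a circle has no tangent $2$-planes, and its unit tangent bundle is reducible. \\

2. Orthogonality to the constants amounts to the absence of non-constant rational integrals on \textit{all Cartesian powers} of the $D$-variety \cite{J1}. Jaoui rules out such integrals by showing that the real geodesic flow is topologically mixing. This goes through the Anosov property, stable manifolds and the local product structure, the closing lemma, Coud\`ene's criterion for mixing, and the non-arithmeticity of the length spectrum, quoted from Dal'Bo (see \cite[Section 3]{J2}).

Other proofs of mixing, such as \cite{Ano} or \cite{Bab}, can be substituted, but they too rest on the stable and unstable foliations. Jaoui and Moosa \cite{JM} later showed, using binding groups, that it is enough to treat the second power. For surfaces, Jaoui \cite{J3} built on Theorem \ref{main} to obtain the stronger property of disintegration. We know of no earlier proof of Theorem \ref{main} that avoids the mixing properties of the flow. \\

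3. Our proof consists in differentiating the integral. Let $f$ be a real rational integral on a power of the unit tangent bundle, and let $A$ and $B$ be its horizontal and vertical gradients in one factor. With $R$ the curvature operator along the geodesic, the Jacobi equation gives
$$\frac{d}{dt}\langle A,B\rangle=\langle RB,B\rangle-|A|^2\leq 0 .$$
The function $\langle A,B\rangle$ is defined on an invariant open set of finite volume, so Poincar\'e's recurrence argument forces equality. Hence $A=B=0$, and $f$ is constant. We never need to construct a stable direction, a closed geodesic or a dense orbit. In exchange, we learn nothing about mixing.

The ingredients are classical. The monotonicity of $\langle J,J'\rangle$ along a Jacobi field $J$ underlies the usual proofs of the Anosov property and the Lyapunov functions of Lewowicz \cite{Lew}, and recurrence was used to shorten the proof of that property in \cite{CFS}. The displayed formula is a pointwise form, for invariant functions, of the Pestov identity \cite{PS}; compare \cite[Lemma 2.1 and Proposition 2.2]{PSU}. For one factor and an everywhere smooth $f$, integrating it is a known way to see that $f$ is constant. What we add is the observation that the formula holds factor by factor on every power, and that recurrence can replace integration when $f$ has poles. The reduction to powers is that of \cite{J1}, and we reprove the direction we need. No result of \cite{J1} or \cite{J2} is assumed. \\

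4. The first section contains two facts from differential algebra. The second contains the argument with Jacobi fields. In the third, we check irreducibility and deduce Theorem \ref{main} and its version for submanifolds of Euclidean space.

\tableofcontents

\section{$D$-varieties and rational integrals}

If $(Y,w)$ is an irreducible $D$-variety over a field $k$ of characteristic $0$, then $w$ is a $k$-derivation of $k(Y)$. A \textit{rational integral} is an element $f\in k(Y)$ with $w(f)=0$. The power $(Y,w)^n$ is $Y^n$ with the vector field $(w,\dots,w)$. All vector fields are regular.

\subsection{The geodesic $D$-variety}
In \'etale coordinates on $X$, with $\Gamma^l_{ij}$ the Christoffel symbols of $g$, the vector field $X_g$ is given by
$$\dot x^l=v^l,\qquad \dot v^l=-\sum_{i,j}\Gamma^l_{ij}(x)\,v^iv^j .$$
It is the Hamiltonian vector field of $H_g$, up to a sign convention that has no effect on rational integrals. We write $SX=H_g^{-1}(\frac12)$ for the unit tangent bundle. The equations show that, over any field containing an element $\lambda\neq0$ with $\lambda^2=2e$, the map $(x,v)\mapsto(x,\lambda v)$ is an isomorphism
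\begin{equation}\label{scaling}
(SX,\lambda X_g)\simeq (H_g^{-1}(e),X_g).
\end{equation}

\subsection{The domain of a rational integral}
The following lemma is a standard use of the ideal of denominators.

\begin{lem}\label{poles}
Let $(Z,w)$ be a smooth irreducible $D$-variety over $\R$, let $f\in\R(Z)$ be a rational integral, and let $z:\R\to Z(\R)$ be an integral curve of $w$. If $f$ is regular at one point of the curve, then it is regular at all of them.
\end{lem}

\begin{proof}
The set $T$ of times $t$ such that $f$ is not regular at $z(t)$ is closed. We show that it is open. Let $t_0\in T$, and let $\mathcal O$ be the coordinate ring of an affine neighbourhood of $z(t_0)$. In this neighbourhood, $f$ fails to be regular exactly at the zeros of the ideal
$$I=\{q\in\mathcal O \mid qf\in\mathcal O\}=(q_1,\dots,q_m).$$
For $q\in I$ we have $w(q)f=w(qf)\in\mathcal O$, so $w(q_i)=\sum_j a_{ij}q_j$ with $a_{ij}\in\mathcal O$. Near $t_0$, the functions $q_i(z(t))$ therefore solve a homogeneous linear differential system. They vanish at $t_0$, hence near $t_0$.
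\end{proof}

\subsection{Orthogonality to the constants}
Let $(Y,w)$ be an irreducible $D$-variety over an algebraically closed field $k$. We regard $k$ as a field of constants in a sufficiently saturated differentially closed field, and let $L$ range over the small differential subfields containing $k$.

The non-forking extension to $L$ of the generic type of $(Y,w)$ is realised by the \textit{generic solutions over $L$}, that is, the solutions $a$ of $(Y,w)$ that lie on no proper closed subvariety defined over $L$. For such an $a$, the field $L(a)\simeq L(Y)$ is a differential field. Since independence of differential fields is algebraic independence, the generic type is \textit{orthogonal to the constants} exactly when, for all such $L$ and $a$,
\begin{equation}\label{orth}
\text{every constant algebraic over $L(a)$ is algebraic over $L$.}
\end{equation}
For an absolutely irreducible $D$-variety over any field of constants, orthogonality is unchanged by passing to the algebraic closure.

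The next statement is one direction of the criterion of \cite[Section 2]{J1}. The proof is the usual argument with a Morley sequence, written as a count of transcendence degrees.

\begin{Prop}\label{criterion}
If for every $n\geq 1$ all rational integrals of $(Y,w)^n$ lie in $k$, then the generic type of $(Y,w)$ is orthogonal to the constants.
\end{Prop}

\begin{proof}
Suppose that a constant $c$ is algebraic over $L(a)$ and transcendental over $L$. Choose $b_1,\dots,b_r\in L$ such that $c$ is algebraic over $k(a,b_1,\dots,b_r)$, and take $n=r+1$ independent conjugates $(a_i,c_i)$ of $(a,c)$ over $L$. The constants $c_1,\dots,c_n$ are algebraically independent over $L$. The differential field $K=k(a_1,\dots,a_n)$ is isomorphic to $k(Y^n)$, so its field of constants is $k$.

The $c_i$ are algebraic over $K(b_1,\dots,b_r)$ and $n>r$, so $P(c_1,\dots,c_n)=0$ for some non-zero polynomial $P$ over $K$. Choose $P$ with as few monomials as possible and with one coefficient equal to $1$. Differentiating gives a relation with fewer monomials, whose coefficients are the derivatives of those of $P$. These derivatives must all vanish. Thus $P$ has coefficients in $k\subset L$, a contradiction.
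\end{proof}

\section{Geodesic flows and their invariant functions}

In this section, $M$ is a compact Riemannian manifold of dimension $d\geq2$, and $(\phi_t)_{t\in\R}$ is the geodesic flow on its unit tangent bundle $SM$.

\subsection{Jacobi fields and recurrence}
We use two textbook facts (see \cite[Chapter 1]{Pat}).

\begin{itemize}
\item[(a)] The flow $\phi_t$ preserves the Liouville measure, which is finite and is positive on non-empty open sets.
\item[(b)] The Levi-Civita connection splits $T_{(x,v)}SM$ into horizontal and vertical parts $T_xM\oplus v^\perp$. In this splitting,
$$d\phi_t\big(J(0),J'(0)\big)=\big(J(t),J'(t)\big)$$
for every normal Jacobi field $J$ along the geodesic $\gamma$ issued from $(x,v)$, that is, every solution $J\perp\dot\gamma$ of $J''+RJ=0$.
\end{itemize}
Here a prime denotes the covariant derivative along $\gamma$, and $R$ is the symmetric endomorphism $\xi\mapsto R(\xi,\dot\gamma)\dot\gamma$ of $\dot\gamma^\perp$. For a unit vector $\xi$, the number $\langle R\xi,\xi\rangle$ is the sectional curvature of the plane spanned by $\xi$ and $\dot\gamma$.

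\begin{lem}[Poincar\'e]\label{recurrence}
Let $(\Phi_t)_{t\in\R}$ be a continuous flow on a space $U$, preserving a finite Borel measure that is positive on non-empty open sets. If a continuous function $Q:U\to\R$ is non-increasing along every orbit, then it is constant along every orbit.
\end{lem}

\begin{proof}
Otherwise, for some $\tau>0$ and $c\in\R$, the open set $W=\{z \mid Q(\Phi_\tau z)<c<Q(z)\}$ is non-empty. For every integer $m\geq1$ we have $Q<c$ on $\Phi_{m\tau}W$, so this set is disjoint from $W$. The sets $\Phi_{m\tau}W$, $m\geq 0$, are then pairwise disjoint and have the same positive measure, which is impossible.
\end{proof}

\subsection{Invariant functions in negative curvature}
Fix $n\geq 1$ and let $\Phi_t=\phi_t\times\dots\times\phi_t$ be the diagonal flow on $(SM)^n$.

\begin{Prop}\label{key}
Assume that $M$ has negative sectional curvature. Let $U\subset(SM)^n$ be an invariant open set and $f:U\to\R$ a smooth invariant function. Then $f$ is locally constant.
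\end{Prop}

\begin{proof}
Write $z=(x,v,y)$ with $(x,v)\in SM$ and $y\in(SM)^{n-1}$. By symmetry, it suffices to show that the partial differential $d_1f$ in the variable $(x,v)$ vanishes. Define $A(z),B(z)\in v^\perp$, depending smoothly on $z\in U$, by
$$d_1f_z(\xi,\eta)=\langle A(z),\xi\rangle+\langle B(z),\eta\rangle\qquad\text{for all }\xi,\eta\in v^\perp .$$

Evaluated at $\Phi_tz$, the vectors $A$ and $B$ form normal vector fields along the geodesic $\gamma$ issued from $(x,v)$. As $\dot\gamma$ is parallel, $A'$ and $B'$ are normal too. Differentiate the identity $f\circ\Phi_t=f$ in the first factor. By (b), for every normal Jacobi field $J$ along $\gamma$, the quantity $\langle A,J\rangle+\langle B,J'\rangle$ does not depend on $t$. Since $J''=-RJ$, its derivative is
$$\langle A'-RB,J\rangle+\langle A+B',J'\rangle=0 .$$
At any given time, $J$ and $J'$ can be arbitrary normal vectors. Hence $A'=RB$ and $B'=-A$, so that
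\begin{equation}\label{monotone}
\frac{d}{dt}\langle A,B\rangle=\langle RB,B\rangle-|A|^2\leq0 .
\end{equation}
By (a), Lemma \ref{recurrence} applies to $Q=\langle A,B\rangle$ and to the product of the Liouville measures, restricted to $U$. So equality holds in \eqref{monotone}. As $R$ is negative definite, $A=B=0$ on $U$.

The vanishing of $B$ means that, locally, $f(x,v,y)=h(x,y)$ for a smooth function $h$. The vanishing of $A$ then means that the linear form $d_xh$ is zero on $v^\perp$ for all $v$ in a non-empty open subset of the unit sphere of $T_xM$. Since $d\geq2$, two of these hyperplanes are distinct, and together they span $T_xM$. Thus $d_xh=0$, and $d_1f=0$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Absolute irreducibility}

\begin{lem}\label{irreducible}
If $(X,g)$ is a smooth, absolutely irreducible pseudo-Riemannian variety of dimension $d\geq2$ over $\R$, then $SX$ is smooth and absolutely irreducible.
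\end{lem}

\begin{proof}
We work over $\C$. As $g_x(v,\cdot)\neq0$ on $SX$, the projection $SX\to X$ is smooth, and therefore open. Its fibres are isomorphic to the quadric $v_1^2=1-v_2^2-\dots-v_d^2$, which is irreducible because the right-hand side is not a square. Given two non-empty open subsets of $SX$, their images in the irreducible variety $X$ intersect. So both meet a common fibre, and they intersect in that fibre.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{nointegral}
Under the hypotheses of Theorem \ref{main}, for every $n\geq1$ and every algebraically closed field $k\supset\C$, all rational integrals of $(SX,X_g)^n$ over $k$ lie in $k$.
\end{Thm}

\begin{proof}
By Lemma \ref{irreducible}, the variety $Z=(SX)^n$ is smooth and absolutely irreducible. Its real locus $Z(\R)=(SM)^n$ is non-empty. Every non-empty Euclidean open subset of $Z(\R)$ is Zariski-dense in $Z$, because a function regular at a smooth real point is determined by its Taylor series there.

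Let $f\in\R(Z)$ be a rational integral. The real points where $f$ is regular thus form a dense open subset $U$ of $(SM)^n$. By Lemma \ref{poles}, the set $U$ is invariant under $\Phi_t$, and $f$ is a smooth invariant function on it. By Proposition \ref{key}, $f$ is constant on a non-empty open subset of $Z(\R)$, so $f\in\R$.

The case $k=\C$ follows by taking real and imaginary parts in $\C(Z)=\R(Z)\oplus i\,\R(Z)$. As this holds for all $n$, Proposition \ref{criterion} applies to $Z$ over $\C$. For a general $k$, property \eqref{orth} with $L=k$ then shows that every constant of $k(Z)$ lies in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Work over an algebraically closed field of constants $k$ containing $\C$ and $e$. By \eqref{scaling}, the fibre over $e$ is isomorphic to $(SX,\lambda X_g)$ with $\lambda\neq0$. It is irreducible by Lemma \ref{irreducible}. Its powers have the same rational integrals as those of $(SX,X_g)$, and these lie in $k$ by Theorem \ref{nointegral}. Proposition \ref{criterion} gives orthogonality to the constants.
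\end{proof}

\begin{rem}
The proof works under weaker hypotheses. It is enough that one connected component $M$ of $X(\R)$ be a complete Riemannian manifold of finite volume, with sectional curvatures non-positive everywhere and all negative at some point. Indeed, the flow is still complete, and (a), (b) and \eqref{monotone} remain valid, so equality holds in \eqref{monotone}. If $V\subset M$ is a non-empty open set where the curvature is negative, we get $A=B=0$, and then $df=0$, on the non-empty open set $U\cap(SV)^n$. This is all that the proof of Theorem \ref{nointegral} requires.
\end{rem}

We also recover the embedded version of the theorem \cite[Corollary 4.2.5]{J2}.

\begin{cor}
Let $M\subset\R^N$ be a compact, connected, non-singular real algebraic set of dimension at least $2$, with the metric induced by the Euclidean one. At any fixed non-zero energy, the equations of frictionless motion on $M$ are absolutely irreducible. If $M$ has negative curvature, their generic type is orthogonal to the constants.
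\end{cor}

\begin{proof}
Since $M$ is a connected analytic manifold, the complex polynomials vanishing on $M$ form a prime ideal. So its Zariski closure is absolutely irreducible. Remove from this closure the singular points and the points where the Euclidean form degenerates on the tangent space. This leaves a smooth pseudo-Riemannian variety $X$ with $X(\R)=M$, and the equations in question are the non-zero fibres of $H_g$. The first assertion follows from Lemma \ref{irreducible} and \eqref{scaling}, and the second from Theorem \ref{main}.
\end{proof}

\end{document}
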